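\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dynamical sampling and Cauchy determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a diagonal operator on $\ell^2(\N)$ and let $b\in\ell^2(\N)$. Aldroubi, Cabrelli, Molter and Tang determined when $\{b,Db,D^2b,\dots\}$ is a frame by reducing the question to Carleson's interpolation theorem. We give a short, self-contained proof of their theorem, for real or complex eigenvalues, that uses no function theory. Cauchy's determinant shows that the characteristic polynomials of the truncated frame operator and of its inverse are values of a single multi-affine polynomial. One induction, of the kind used for the Lov\'asz local lemma, then gives both frame bounds. The same argument lowers the constant in the reproducing kernel test for Carleson measures from $2\e$ to $\e$.
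\end{abstract}

\maketitle

\section{Introduction}

In dynamical sampling a signal is observed at few places but at many times, and one asks whether the repeated observations make up for the missing sensors. The extreme case is that of a single sensor. A signal $f\in\ell^2(\N)$ evolves under a bounded operator $A$, and only its $i$th coordinate is recorded. The data are
\[
A^lf(i)=\langle f,A^{*l}e_i\rangle,\qquad l=0,1,2,\dots,
\]
where $\{e_k\}$ is the standard basis. Recovery is stable when the $\ell^2$ norm of the data is comparable to $\|f\|$, that is, when $\{A^{*l}e_i\}_{l\ge0}$ is a frame.

Suppose that $A^*=B^{-1}DB$, with $D$ diagonal and $B$ bounded and invertible, and put $b=Be_i$. Then $A^{*l}e_i=B^{-1}D^lb$. Invertible operators preserve frames, so we arrive at the following question.

\begin{problem}\label{prob}
For which bounded diagonal operators $D$ and vectors $b\in\ell^2(\N)$ are there constants $c_1,c_2>0$ with
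\begin{equation}\label{frame}
c_1\|x\|^2\le\sum_{l=0}^\infty|\langle x,D^lb\rangle|^2\le c_2\|x\|^2
\qquad\text{for all }x\in\ell^2(\N)\,?
\end{equation}
\end{problem}

The answer was found by Aldroubi, Cabrelli, Molter and Tang \cite{ACMT}, and it is restated as Theorem \ref{main} below. It is Theorem 3.14 of their 2014 preprint, whose numbering we follow, and Theorem 3.16 of the journal version. We regard it as the main theorem of that paper. The frames it describes are now called Carleson frames. Our purpose is to prove it by elementary linear algebra.

\subsection{Connections to other fields}

The proofs known to us all pass through interpolation in the Hardy space $H^2(\D)$ of the unit disk $\D$. The original one, whose key lemma is attributed in \cite{ACMT} to J.~Antezana, quotes Carleson's theorem \cite{Car}. Christensen, Hasannasab and Stoeva \cite{CHS} quote the $H^2$ version of that theorem, due to Shapiro and Shields \cite{SS}. Gallardo-Guti\'errez and Partington \cite{GP} quote a weighted version due to McPhail. In each case the difficulty lies in the quoted result.

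The interpolation theorem itself has many proofs. Some construct the interpolating function from Blaschke products \cite{SS,Earl,Jones}. Others first establish an embedding inequality, which is the upper bound in \eqref{frame}, and then reach the lower bound by duality. Short proofs of the embedding inequality can be found in \cite{Nev,Nik,PTW}.

Our tools come from elsewhere, and neither of them is new. The first is Cauchy's determinant. Its use to find the diagonal of an inverse Gram matrix is familiar from the usual proof of the M\"untz--Sz\'asz theorem. It is also known in soliton theory that sums of Cauchy determinants are partition functions of lattice gases, see \cite{LS}.

The second tool is Dobrushin's inductive proof \cite{Dob} that a partition function has no zeros near the origin. Lemmas \ref{positive} and \ref{weighted} below are special cases of Sokal's extension \cite[Theorem 3.1]{Sok} of Dobrushin's result. We prove them in full, by a real variable version of the same induction. Scott and Sokal \cite{ScS} explain how this induction is related to the Lov\'asz local lemma and to earlier work of Shearer.

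\subsection{Contribution and organization}

Our contribution is the observation that these two tools solve Problem \ref{prob}: Carleson's condition supplies the hypothesis that the induction needs. We have not seen this observation in the literature.

The resulting proof consists of one step of Gaussian elimination, one count of pairs, and one induction based on the inequality $a(2-a)\le1$. It involves no analytic functions, integrals, duality theorem or embedding theorem. The upper frame bound, the lower frame bound and the necessity of Carleson's condition are all read from the same determinant formula.

Section \ref{FD} estimates the frame bounds of an orbit in $\C^d$, independently of $d$. Subsection \ref{frames} lets $d\to\infty$ and completes the proof. The remaining subsections are not needed for it. Subsection \ref{constants} improves the constants, and shows that the constant $2\e$ of Petermichl, Treil and Wick \cite{PTW}, which they conjectured to be sharp, can be replaced by $\e$. Subsections \ref{general} and \ref{others} record brief proofs of the results of \cite{ACMT} on spanning sets, bases and normalized frames. For those we claim no novelty.

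\section{Finite dimensional case}\label{FD}

\subsection{Diagonal transformations}

Let $\la_1,\dots,\la_d\in\D$, let $D=\diag(\la_1,\dots,\la_d)$, and let $b^0_k=\sqrt{1-|\la_k|^2}$. Summing a geometric series gives, for $x\in\C^d$,
\begin{equation}\label{G}
\sum_{l=0}^\infty|\langle x,D^lb^0\rangle|^2=\langle Gx,x\rangle,
\qquad\text{where}\quad G_{jk}=\frac{b^0_j\,b^0_k}{1-\la_j\bar\la_k}.
\end{equation}
Thus $G$ is positive semidefinite, $G_{kk}=1$, and the best frame bounds are the extreme eigenvalues of $G$. Define
\[
a_{jk}=a_{kj}=\left|\frac{\la_j-\la_k}{1-\la_j\bar\la_k}\right|^2,
\qquad p_k=\prod_{j\ne k}a_{jk},\qquad p=\min_k p_k .
\]
Note that $a_{kk}=0$.

\begin{theorem}\label{finite}
The smallest eigenvalue $\alpha$ and the largest eigenvalue $\beta$ of $G$ satisfy
\[
\frac{p^2}{2}\le\alpha\le p,\qquad p\,\beta\le2 .
\]
\end{theorem}

For example, when $d=2$ the eigenvalues are $1\pm\sqrt{1-p}$.

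\subsection{Proofs}

For $S\subseteq\{1,\dots,d\}$ let $G_S=(G_{jk})_{j,k\in S}$, and for $t\in\mathbb R^d$ put
\[
w(S)=\prod_{\substack{j,k\in S\\ j<k}}a_{jk},
\qquad
Z(t)=\sum_{S\subseteq\{1,\dots,d\}}w(S)\prod_{k\in S}(-t_k).
\]
Empty products and the empty determinant equal $1$. The theorem rests on two lemmas.

\begin{lemma}[Cauchy]\label{cauchy}
We have $a_{jk}=1-|G_{jk}|^2\le1$, and $\det G_S=w(S)$ for every $S$.
\end{lemma}

\begin{lemma}\label{positive}
If $0\le t_k\le p_k/2$ for all $k$, then $Z(t)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cauchy}]
Fix $n$ and let $u_j=(\la_j-\la_n)/(1-\la_j\bar\la_n)$. The identity
\[
(1-\la_j\bar\la_n)(1-\la_n\bar\la_k)-(1-|\la_n|^2)(1-\la_j\bar\la_k)
=(\la_j-\la_n)(\bar\la_k-\bar\la_n)
\]
says that $G_{jk}-G_{jn}G_{nk}=u_jG_{jk}\bar u_k$. The case $j=k$ is the first claim. If $n\in S$, elimination with the pivot $G_{nn}=1$ gives
\[
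\det G_S=\det G_{S\setminus\{n\}}\prod_{j\in S\setminus\{n\}}|u_j|^2 .
\]
Since $|u_j|^2=a_{jn}$, the second claim follows by repeating this step.
\end{proof}

\begin{proof}[Proof of Lemma \ref{positive}]
We prove the following for all $t$ in the box $\prod_k[0,p_k/2]$, by induction on the number of nonzero coordinates of $t$.
\begin{itemize}
\item[$(*)$] $Z(t)>0$, and if any one coordinate of $t$ is multiplied by $a\in[0,1]$, then the new value of $Z$ is at most $(2-a)Z(t)$.
\end{itemize}
For a coordinate equal to zero, the second assertion follows from the first. In particular $(*)$ holds at $t=0$, where $Z=1$.

Now let $k$ be any index with $t_k>0$. Let $t'$ be $t$ with $t_k$ replaced by $0$, and let $t''=(a_{jk}t_j)_{j=1}^d$. Separating the sets $S$ that contain $k$ from the others, we get
\[
Z(t)=Z(t')-t_kZ(t'').
\]
We can pass from $t'$ to $t''$ by multiplying the coordinates $j\ne k$ by $a_{jk}$, one at a time. Each vector along the way lies in the box and has fewer nonzero coordinates than $t$, so it satisfies $(*)$. Since $t_k\le\frac12\prod_{j\ne k}a_{jk}$, it follows that
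\[
t_kZ(t'')\le\tfrac12Z(t')\prod_{j\ne k}a_{jk}(2-a_{jk})\le\tfrac12Z(t').
\]
Hence $Z(t)\ge\frac12Z(t')>0$. Finally, $Z$ is affine in $t_k$, so multiplying $t_k$ by $a$ produces the value $aZ(t)+(1-a)Z(t')\le(2-a)Z(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
If $p=0$, two rows of $G$ coincide, so $\alpha=0$ and we are done. Let $p>0$. By Lemma \ref{cauchy}, $\det G=\prod_{j<k}a_{jk}>0$, and
\begin{equation}\label{complement}
w(S^c)\prod_{k\in S}p_k=w(S)\det G .
\end{equation}
Indeed, on each side a factor $a_{jk}$ with $j<k$ occurs twice if $j,k\in S$, and once otherwise. Expanding in principal minors and using \eqref{complement}, we obtain
\begin{align*}
\det(I-sG)&=\sum_S(-s)^{|S|}w(S)=Z(s,\dots,s),\\
\det(G-sI)&=\sum_S(-s)^{|S|}w(S^c)=Z\Big(\frac s{p_1},\dots,\frac s{p_d}\Big)\det G .
\end{align*}
By Lemma \ref{positive}, the first determinant has no zero in $[0,p/2]$, and the second has none in $[0,p^2/2]$. They vanish at $s=1/\beta$ and $s=\alpha$ respectively. Therefore $1/\beta>p/2$ and $\alpha>p^2/2$.

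Cramer's rule and \eqref{complement} with $S=\{k\}$ give $1/p_k=(G^{-1})_{kk}\le1/\alpha$ for every $k$. Thus $\alpha\le p$.
\end{proof}

\subsection{Remark on general linear transformations}\label{general}

If no bounds are required, the finite dimensional problem is settled by the Hautus test of control theory \cite{Hau}. We recall the argument.

Let $J$ be any $d\times d$ matrix and let $b_i\in\C^d$, $i\in\Omega$. Let $r_i$ be the least degree of a monic polynomial $q$ with $q(J)b_i=0$. The span $V$ of $\{J^lb_i:i\in\Omega,\ 0\le l<r_i\}$ is invariant under $J$. So $V^\perp$ is invariant under $J^*$, and it is nonzero exactly when it contains an eigenvector of $J^*$. Such an eigenvector lies in $V^\perp$ exactly when it is orthogonal to every $b_i$. Hence $V=\C^d$ if and only if, for each eigenspace $W$ of $J^*$, the orthogonal projections of the $b_i$ onto $W$ span $W$.

When $J$ is a lower triangular Jordan matrix, each $W$ is spanned by the standard vectors that index the first rows of the blocks with a given eigenvalue. This gives \cite[Theorem 2.6]{ACMT}.

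\section{Dynamical sampling in infinite dimensions}

\subsection{Frames generated by one vector}\label{frames}

An operator $\sum_k\la_kP_k$, where the $P_k$ are orthogonal projections of rank one with sum $I$, is diagonal in an orthonormal basis. We take coordinates in that basis. The $\la_k$ need not be real.

\begin{theorem}[Aldroubi, Cabrelli, Molter, Tang]\label{main}
Let $D=\diag(\la_k)$ be bounded on $\ell^2(\N)$ and let $b\in\ell^2(\N)$. The family $\{D^lb\}_{l\ge0}$ is a frame for $\ell^2(\N)$ exactly when the following four conditions hold.
\begin{enumerate}
\item[i)] Every $\la_k$ lies in $\D$.
\item[ii)] $|\la_k|\to1$.
\item[iii)] (Carleson's condition.) There is $\delta>0$ such that
\[
\prod_{j\ne k}\left|\frac{\la_j-\la_k}{1-\la_j\bar\la_k}\right|\ge\delta
\qquad\text{for all }k.
\]
\item[iv)] $b_k=m_k\sqrt{1-|\la_k|^2}$, where $0<C_1\le|m_k|\le C_2<\infty$.
\end{enumerate}
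In that case \eqref{frame} holds with $c_1=C_1^2\delta^4/2$ and $c_2=2C_2^2/\delta^2$.
\end{theorem}

By the reduction in the introduction, this answers the sampling question.

\begin{corollary}
Let $A^*=B^{-1}DB$ with $B$ bounded and invertible. The samples $\{A^lf(i)\}_{l\ge0}$ allow stable recovery of every $f\in\ell^2(\N)$ if and only if $D$ and $b=Be_i$ satisfy {\rm i)--iv)}.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $x=e_k$ in \eqref{frame} gives
\[
c_1\le|b_k|^2\sum_{l=0}^\infty|\la_k|^{2l}\le c_2,
\]
which forces i) and iv). These imply ii), because $b_k\to0$. So we may assume i) and iv), and it remains to show that \eqref{frame} is equivalent to iii).

The operator $M=\diag(m_k)$ is bounded and invertible. Put $b^0=M^{-1}b$, so that $b^0_k=\sqrt{1-|\la_k|^2}$. Then $\langle x,D^lb\rangle=\langle M^*x,D^lb^0\rangle$ and $C_1\|x\|\le\|M^*x\|\le C_2\|x\|$. It is therefore enough to treat $b=b^0$, with $C_1=C_2=1$. (Up to this point we have followed \cite{ACMT}.) For $x$ supported in $\{1,\dots,d\}$, the sum in \eqref{frame} is now $\langle Gx,x\rangle$, where $G$ is the matrix \eqref{G} of $\la_1,\dots,\la_d$.

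Suppose that \eqref{frame} holds. Theorem \ref{finite} gives
\[
c_1\le\alpha\le\prod_{j\le d,\ j\ne k}a_{jk}\qquad\text{whenever }k\le d .
\]
Letting $d\to\infty$ we get iii) with $\delta=\sqrt{c_1}$.

Conversely, suppose that iii) holds. Then $p\ge\delta^2$ for every $d$, since $a_{jk}\le1$. By Theorem \ref{finite}, the inequalities \eqref{frame} hold for all finitely supported $x$, with $c_1=\delta^4/2$ and $c_2=2/\delta^2$. The upper one extends to all of $\ell^2(\N)$ by Fatou's lemma for series. The map $x\mapsto(\langle x,D^lb\rangle)_{l\ge0}$ is then continuous into $\ell^2$, so the lower one extends by density.
\end{proof}

\subsection{Better constants}\label{constants}

The factor $2-a$ in $(*)$ was chosen for simplicity. Allowing it to depend on the coordinate gives the following variant of Lemma \ref{positive}. We use the notation of Section \ref{FD}.

\begin{lemma}\label{weighted}
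Let $\nu_1,\dots,\nu_d>0$ satisfy $\sum_j\nu_j(1-a_{jk})\le R$ for all $k$. If $0\le t_k\le\nu_k/(\e R)$ for all $k$, then $Z(t)>0$.
\end{lemma}

Under iii) we may take $\nu_j=1$ and $R=1+2\log(1/\delta)$, because $1-a\le\log(1/a)$. The two determinants in the proof of Theorem \ref{finite} then give $\beta\le\e R$ and $\alpha\ge\delta^2/(\e R)$. So Theorem \ref{main} also holds with
\[
c_1=\frac{C_1^2\,\delta^2}{\e\,(1+2\log(1/\delta))},
\qquad c_2=\e\,C_2^2\,(1+2\log(1/\delta)).
\]

General weights give the Carleson embedding theorem. It is proved with $2\e$ in place of $\e$ in \cite[Theorem 0.2]{PTW}.

\begin{corollary}\label{embedding}
Let $\mu$ be a positive Borel measure on $\D$ such that
\[
\int_\D\frac{1-|\la|^2}{|1-\bar\la z|^2}\,d\mu(z)\le R<\infty
\qquad\text{for all }\la\in\supp\mu .
\]
Then $\int_\D|f|^2\,d\mu\le\e R\sum_l|f_l|^2$ for every $f(z)=\sum_lf_lz^l$ in $H^2(\D)$.
\end{corollary}

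\begin{proof}[Proof of Lemma \ref{weighted}]
Put $\gamma_k=\nu_k/R$. Since $1+x\le\e^x$, we have
\[
t_k\prod_{j=1}^d\big(1+\gamma_j(1-a_{jk})\big)\le\e\,t_k\le\gamma_k,
\]
and the factor with $j=k$ is $1+\gamma_k$. Run the induction of Lemma \ref{positive} on the new box, with $1+\gamma_k(1-a)$ in place of $2-a$ for the $k$th coordinate. The inductive hypothesis gives $t_kZ(t'')\le\frac{\gamma_k}{1+\gamma_k}Z(t')$. Hence $Z(t)\ge Z(t')/(1+\gamma_k)>0$, and
\[
aZ(t)+(1-a)Z(t')\le\big(1+\gamma_k(1-a)\big)Z(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{embedding}]
First let $\mu$ consist of masses $\nu_k(1-|\la_k|^2)>0$ at $\la_1,\dots,\la_d$. By Lemma \ref{cauchy}, the hypothesis is that of Lemma \ref{weighted}. Define $T:H^2(\D)\to\C^d$ by $(Tf)_k=\sqrt{\nu_k}\,b^0_kf(\la_k)$. Then $\|Tf\|^2=\int|f|^2d\mu$, and $TT^*$ has entries $\sqrt{\nu_j\nu_k}\,G_{jk}$. Thus
\[
\det(I-sTT^*)=Z(s\nu_1,\dots,s\nu_d)>0\qquad\text{for }0\le s\le1/(\e R),
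\]
and so $\|T\|^2\le\e R$.

A general $\mu$ is finite, since the integrand in the hypothesis is at least $(1-|\la|^2)/4$. Fix a compact set $K\subseteq\supp\mu$. Split $K$ into finitely many Borel sets of diameter at most $\varepsilon$, and move the mass of each to one of its points. By uniform continuity on $K\times K$, the resulting measure $\mu_\varepsilon$ satisfies the hypothesis with $R+o(1)$ as $\varepsilon\to0$. Also $\int|f|^2d\mu_\varepsilon\to\int_K|f|^2d\mu$. This proves the bound for the integral over $K$, and we let $K$ exhaust $\supp\mu$.
\end{proof}

\subsection{Completeness, minimality and normalized frames}\label{others}

The negative results of \cite{ACMT} on bases and normalized frames are derived there from the M\"untz--Sz\'asz theorem and the solution of the Kadison--Singer problem. Neither is needed. Let $D=\sum_j\la_jP_j$ be bounded and self-adjoint, with distinct $\la_j$ and with orthogonal projections $P_j$ of any rank whose sum is $I$.

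\smallskip
\noindent\emph{Completeness.} For small $\varepsilon>0$, the operators $(I-\varepsilon(D-\la_jI)^2)^n$ converge strongly to $P_j$. Hence $\{D^lb\}_l$ and $\{P_jb\}_j$ have the same closed span. So the orbits of vectors $b_i$, $i\in\Omega$, are jointly complete if and only if, for each $j$, the set $\{P_jb_i\}_{i\in\Omega}$ is complete in the range of $P_j$. This is \cite[Theorem 3.2]{ACMT}.

If finitely many orbits are jointly complete in $\ell^2(\N)$, one of them spans an infinite dimensional space. Let $\{D^lb\}$ be any orbit with infinite dimensional span. In particular $D^lb\ne0$ for all $l$.

\smallskip
\noindent\emph{Minimality.} The polynomials $x(1-x^2/\|D\|^2)^n$ tend to $0$ uniformly on $[-\|D\|,\|D\|]$. Thus $Db$ lies in the closed span of $D^3b,D^5b,\dots$. No family that contains the orbit is therefore minimal or a basis \cite[Theorems 3.5--3.7]{ACMT}.

\smallskip
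\noindent\emph{Normalized frames.} Put $v_l=D^lb/\|D^lb\|$ and $q_l=\|D^{l+1}b\|/\|D^lb\|$. Then $q_l/q_{l+1}=\langle v_l,v_{l+2}\rangle\le1$. So $q_l$ is nondecreasing, and it is bounded by $\|D\|$. Consequently $\langle v_l,v_{l+2}\rangle\to1$, that is, $\|v_l-v_{l+2}\|\to0$. For every $N$ it follows that
\[
\sum_{n=1}^N|\langle v_l,v_{l+2n}\rangle|^2\longrightarrow N\qquad\text{as }l\to\infty .
\]
Hence $\{v_l\}$ has no upper frame bound, and neither has $\{D^lb\}$ if $\inf_l\|D^lb\|>0$. This gives \cite[Theorems 3.9 and 3.13]{ACMT}.

\end{document}
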